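\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{bbm}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Rb{\mathbb{R}}
\def\Gb{\mathbb{G}}
\def\Ac{\mathcal{A}}
\def\Ic{\mathcal{I}}
\def\Lc{\mathcal{L}}
\def\de{\delta}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\ind{\mathbbm{1}}
\def\dd{\,\mathrm{d}}
\def\fpi{\varphi_\pi}
\def\chif{\chi_{\mathrm{frac}}}
\def\omf{\omega_{\mathrm{frac}}}
\DeclareMathOperator{\VP}{VP}
\DeclareMathOperator{\VPcnt}{VP_{cnt}}
\DeclareMathOperator{\VPfull}{VP_{full}}
\DeclareMathOperator{\VPcl}{\overline{VP}}
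\DeclareMathOperator{\Var}{Var}

\title{K\"orner's entropy formula holds for all graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harangi, Niu and Bai extended K\"orner's graph entropy to graphons and to measurable set systems. They determined it under two assumptions, finite chromatic number and an integrability condition, and asked whether it exists in general.

We show that the entropy always exists and is always given by the vertex-packing formula. This also proves their conjecture on countable convex combinations. We then find the size of the optimal code up to a constant factor under a finite-variance condition, which is automatic when the chromatic number is finite. The logarithmic term in the resulting expansion is either $0$ or $-\frac12\log\ell$, where $\ell$ is the block length, and we characterize the two cases. As applications, the supremum of the entropy over distributions is the logarithm of the fractional clique number, and the entropy of a graphon is the limit of the entropies of its random samples.
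\end{abstract}

\maketitle

\section{Introduction}

A source emits independent letters from a finite alphabet, each with distribution $\pi$. The letters are the vertices of a graph $G$, whose edges mark the pairs that can be told apart. We want to encode the words of length $\ell$, except for a set of probability at most $\la$, so that two words with the same codeword cannot be told apart in any position. K\"orner \cite{korner} proved that this requires $\exp(\ell H(G,\pi)+o(\ell))$ codewords, where the \emph{graph entropy} $H(G,\pi)$ does not depend on $\la\in(0,1)$. Csisz\'ar, K\"orner, Lov\'asz, Marton and Simonyi \cite{cklms} wrote it as
\[ H(G,\pi)=\min_{a\in\VP(G)}\sum_x-\pi(x)\log a(x), \]
where $\VP(G)$ is the convex hull of the indicator functions of the independent sets of $G$.

\subsection{From graphs to graphons}
Harangi, Niu and Bai \cite{hnb} posed the same problem for a \emph{graphon}, that is, a symmetric measurable function $W\colon\Omega^2\to[0,1]$ over a probability space $(\Omega,\Ac,\pi)$. A measurable set $J$ is \emph{independent} if $W$ vanishes a.e.\ on $J\times J$, and $\Ic(W)$ denotes the family of these sets. The least number of codewords is then the least number $N_\ell(\la)$ of products of $\ell$ independent sets whose union has measure at least $1-\la$. The \emph{graphon entropy} $H(W,\pi)$ is the limit of $\frac1\ell\log N_\ell(\la)$, provided that this limit exists and is the same for all $\la$.

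Let $\VPcl(W)$ be the $L_1$-closed convex hull of the functions $\ind_J$, $J\in\Ic(W)$, and put
\[ \fpi(a)=\int_\Omega-\log a\dd\pi . \]
The main theorem of \cite{hnb} states that $H(W,\pi)=\min_{\VPcl(W)}\fpi$ under two assumptions: finitely many independent sets cover $\Omega$, and the minimizer $a$ satisfies $1/a\in L_2(\pi)$. The second assumption can fail even for a bipartite graphon (Example \ref{ex:matching}).

\subsection{The entropy formula}
Our main result removes both assumptions.

\begin{introthm}\label{thm:A}
For every graphon $W$ the entropy $H(W,\pi)\in[0,\infty]$ exists. There is a function $a\in\VPcl(W)$ with $\int_J\frac1a\dd\pi\le1$ for all $J\in\Ic(W)$, and
\[ H(W,\pi)=\fpi(a)=\min_{\VPcl(W)}\fpi . \]
The same value is the infimum of $\fpi$ over countable convex combinations of the functions $\ind_J$. If it is finite, then $a$ is a.e.\ unique.
\end{introthm}

\subsection{The size of the optimal code}
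The entropy determines $N_\ell(\la)$ only up to a factor $e^{o(\ell)}$. Our second result reduces this factor to a constant. Write $H=H(W,\pi)$, let $V$ be the variance of $\log a$ under $\pi$, and define $z_\la$ by $\Phi(z_\la)=1-\la$, where $\Phi$ is the standard normal distribution function.

The answer depends on whether $a$ is \emph{layered} (Definition \ref{def:layered}). For a finite graph this means that $a$ is a convex combination of indicator functions of independent sets on each of which $a$ is constant.

\begin{introthm}\label{thm:B}
Suppose that $W$ has finite chromatic number or, more generally, that $\log a\in L_3(\pi)$. Then for each $0<\la<1$,
\[ \log N_\ell(\la)=\ell H+z_\la\sqrt{\ell V}-\frac\theta2\log\ell+O(1), \]
where $\theta=1$ if $a$ is layered and $V>0$, and $\theta=0$ otherwise.
\end{introthm}

To our knowledge this is new even for finite graphs. Theorem \ref{thm:order} gives a version that needs only $V<\infty$, and shows that no expansion on the scale $\sqrt\ell$ is possible when $V=\infty$.

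\subsection{The fractional clique number and sampled graphs}
It was shown in \cite{hnb} that the supremum of the entropy over distributions lies between $\log\omf(W)$ and $\log\chif(W)$. These two fractional parameters can differ for graphons. We show that the supremum is always $\log\omf(W)$. We also prove that graphon entropy is lower semicontinuous in the cut distance, and that it is the almost sure limit of the K\"orner entropies of the $W$-random graphs.

\subsection{Set systems}
As in \cite{hnb}, we work with an arbitrary family $\Ic$ of measurable sets in place of $\Ic(W)$. Theorems \ref{thm:A} and \ref{thm:B} hold in this generality. This settles Questions 2.4 and 2.17 and Conjecture 6.16 of \cite{hnb}.\footnote{Numbered references to \cite{hnb} follow the arXiv version.}

\subsection{Related results in the literature}
The inequality for $1/a$ in Theorem \ref{thm:A} is the optimality condition for a log-optimal portfolio \cite[Chapter 16]{ct}. It also appears in rate-distortion theory \cite{csiszar}. Larsson, Ramdas and Ruf \cite{lrr} proved a very general existence theorem for such optimizers, with no finiteness assumption. Our Lemma \ref{lem:exist} is an instance of this known principle, and we include a short proof adapted to $\VPcl$.

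The covering problem is lossy source coding at distortion zero, with distortion $1-\ind_J(x)$ between a letter $x$ and a set $J$. The two estimates in Section \ref{sec:bounds} refine those of \cite{hnb} in the manner of Kostina and Verd\'u \cite[Theorems 7 and 10]{kv}. For distortion levels strictly above the minimum, and under regularity conditions, Kostina and Verd\'u found the $\sqrt\ell$ term. Tan \cite{tan} recently showed that for finite alphabets and interior distortion levels the next term is $+\frac12\log\ell$. Our problem sits at the endpoint that these results exclude. For complete graphs, the term $-\frac12\log\ell$ is due to Strassen \cite{strassen}.

The dichotomy in Theorem \ref{thm:B} resembles the one between singular and nonsingular channels studied by Altu\u{g} and Wagner \cite{aw}. Our lower bound combines a change of measure with anti-concentration on a single codeword, as do the converses of Tan \cite{tan} and of Fan \cite{fan}. In particular, Fan, who studies variable-length codes, also sorts the reproduction letters by their concentration functions. The step specific to our problem is Lemma \ref{lem:test}, which supplies the required nondegeneracy with no regularity assumption on $\Ic$.

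\subsection*{Outline of the paper}
The general statements are collected in Section \ref{sec:statements}. Section \ref{sec:bounds} gives bounds for a fixed length $\ell$, Section \ref{sec:main} proves the entropy formula, and Section \ref{sec:order} determines the order of magnitude of $N_\ell(\la)$. The two applications are in Section \ref{sec:appl}, and Section \ref{sec:examples} contains examples.

\section{Rigorous definitions and statements}\label{sec:statements}

\subsection{The covering problem}
Fix a probability space $(\Omega,\Ac,\pi)$. A \emph{system} is a nonempty family $\Ic\subseteq\Ac$. Logarithms are natural, $1/0=-\log0=\infty$, and functions that agree a.e.\ are identified. The definitions in this subsection come from \cite{hnb}.

\begin{definition}
A \emph{box} is a set $J_1\times\dots\times J_\ell$ whose \emph{sides} $J_i$ belong to $\Ic$. The boxes form a system $\Ic^\ell$ on $(\Omega^\ell,\pi^\ell)$. For $0<\la<1$, let $N_\ell(\la)\in\{1,2,\dots,\infty\}$ be the least number of boxes whose union has measure at least $1-\la$. The \emph{entropy} $H(\Ic,\pi)$ exists if $\frac1\ell\log N_\ell(\la)$ converges to the same limit in $[0,\infty]$ for every $\la$, and it is then this limit. The \emph{chromatic number} $\chi(\Ic)$ is the least number of members of $\Ic$ that cover almost all of $\Omega$, or $\infty$ if no finite number suffices.
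\end{definition}

\begin{definition}
Let $\VP(\Ic)$ and $\VPcnt(\Ic)$ consist of the finite and the countable convex combinations of the functions $\ind_J$, $J\in\Ic$. Let $\VPfull(\Ic,\pi)$ consist of the functions $\E\ind_J$, where $J\in\Ic$ is random and $(J,x)\mapsto\ind_J(x)$ is measurable for the completed product measure. Let $\VPcl(\Ic)$ be the $L_1$-closure of $\VP(\Ic)$. Finally, let $K(\Ic,\pi)$ be the set of measurable $b\colon\Omega\to(0,1]$ such that
\begin{equation}\label{eq:star}
\int_J\frac1b\dd\pi\le1\quad\text{for all }J\in\Ic .
\end{equation}
\end{definition}

We omit the arguments $\Ic$ and $\pi$ when they are clear. We have
\begin{equation}\label{eq:chain}
\VP\subseteq\VPcnt\subseteq\VPfull\subseteq\VPcl .
\end{equation}
For the last inclusion, let $f=\E\ind_J$. Fubini's theorem gives $\int gf\dd\pi\le\sup_{J\in\Ic}\int_Jg\dd\pi$ for every $g\in L_\infty$, so $f\in\VPcl$ by the Hahn--Banach theorem. Note also that $\VPcl$ is a bounded, closed and convex subset of $L_2(\pi)$. It is therefore weakly compact and weakly sequentially compact.

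\subsection{Bounds for a fixed length}
\begin{definition}
A function $a\in\VPcl$ is \emph{balanced} if \eqref{eq:star} holds with $b=a$. (We allow $a$ to take the value $0$.) Given such a function, put
\[ Z=-\log a,\qquad S_\ell(x_1,\dots,x_\ell)=Z(x_1)+\dots+Z(x_\ell). \]
We regard $S_\ell$ as a random variable on $(\Omega^\ell,\pi^\ell)$ and denote its quantiles by
\[ t_\ell(\la)=\min\{t\in[0,\infty]:\P(S_\ell\le t)\ge1-\la\}. \]
\end{definition}

\begin{theorem}\label{thm:bounds}
Let $a$ be balanced. For all $\ell\ge1$ and $0<\eps<\min\{\la,1-\la\}$,
\[ \eps\,e^{t_\ell(\la+\eps)}\le N_\ell(\la)\le\big\lceil\log(1/\eps)\,e^{t_\ell(\la-\eps)}\big\rceil . \]
\end{theorem}

\subsection{The entropy formula}
\begin{theorem}\label{thm:main}
Let $\Ic$ be any system.
\begin{enumerate}[(i)]
\item A balanced function exists.
\item The entropy exists, and for every balanced $a$,
\[ H(\Ic,\pi)=\fpi(a)=\sup_K\fpi=\min_{\VPcl}\fpi=\inf_{\VPfull}\fpi=\inf_{\VPcnt}\fpi . \]
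If this value is finite, then $a$ is the only balanced function and the only minimizer of $\fpi$ on $\VPcl$.
\item If $\chi(\Ic)<\infty$, then $\inf_{\VP}\fpi=H(\Ic,\pi)<\infty$. Otherwise $\inf_{\VP}\fpi=\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The existence of the entropy was Question 2.4 of \cite{hnb}, and the equality of the infima in (ii) and (iii) was Conjecture 6.16. Question 2.17 asks whether a minimizer of $\fpi$ on $\VPcnt$ can violate \eqref{eq:star}. By (ii) it cannot, apart from the degenerate case in which $\fpi$ is identically infinite there.
\end{remark}

\subsection{The order of magnitude}
Suppose that $H=H(\Ic,\pi)$ is finite. Then the balanced function $a$ is positive a.e., and we take it to be positive everywhere. Put $V=\Var Z\in[0,\infty]$. Let $\Omega_s=\{a=s\}$ be the level sets of $a$, and let $p_s=\pi(\Omega_s)$.

\begin{definition}\label{def:layered}
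The function $a$ is \emph{layered} if its distribution is discrete, that is, $\sum_sp_s=1$, and
\[ f_s:=\frac{s}{p_s}\ind_{\Omega_s}\in\VPcl\quad\text{whenever }p_s>0 . \]
\end{definition}

In this case $a=\sum_sp_sf_s$ is a mixture of members of $\VPcl$ that each live on one level set. The first step in the proof of Lemma \ref{lem:test} shows that the converse also holds.

Below, $\asymp$ means equality up to positive constant factors that may depend on $\Ic$, $\pi$ and $\la$, but not on $\ell$.

\begin{theorem}\label{thm:order}
Suppose that $H<\infty$, and fix $0<\la<1$.
\begin{enumerate}[(i)]
\item If $V=0$, then $N_\ell(\la)\asymp e^{\ell H}$.
\item If $0<V<\infty$, then
\[ N_\ell(\la)\asymp\begin{cases}e^{t_\ell(\la)}/\sqrt\ell&\text{if $a$ is layered,}\\ e^{t_\ell(\la)}&\text{otherwise.}\end{cases} \]
Here $t_\ell(\la)=\ell H+z_\la\sqrt{\ell V}+o(\sqrt\ell)$, and the error term is $O(1)$ if $Z\in L_3(\pi)$.
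\item If $V=\infty$, then $\big(\log N_\ell(\la)-\log N_\ell(\la')\big)/\sqrt\ell\to\infty$ whenever $\la<\la'<1$.
\end{enumerate}
\end{theorem}

If $\chi(\Ic)<\infty$, then summing \eqref{eq:star} over a finite cover gives $\int e^Z\dd\pi\le\chi(\Ic)$, so all moments of $Z$ are finite. Thus Theorems \ref{thm:A} and \ref{thm:B} follow from Theorems \ref{thm:main} and \ref{thm:order}.

When $V=\infty$, Theorem \ref{thm:bounds} still applies, but we do not determine $N_\ell(\la)$ up to a constant factor.

\section{Proofs of the bounds}\label{sec:bounds}

\subsection{Lower bound}
Let $a$ be balanced and let $B=J_1\times\dots\times J_\ell$ be a box. For every real $t$, Tonelli's theorem and \eqref{eq:star} give
\[ \pi^\ell\big(B\cap\{S_\ell>t\}\big)\le e^{-t}\int_Be^{S_\ell}\dd\pi^\ell=e^{-t}\prod_{i=1}^\ell\int_{J_i}\frac1a\dd\pi\le e^{-t}. \]
Hence
\begin{equation}\label{eq:lower}
N_\ell(\la)\ge e^t\big(1-\la-\P(S_\ell\le t)\big).
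\end{equation}
If $t<t_\ell(\la+\eps)$, then the last factor exceeds $\eps$. Letting $t$ increase to $t_\ell(\la+\eps)$ proves the lower bound in Theorem \ref{thm:bounds}.

\subsection{Upper bound}
A function in $\VPcl$ is not given to us as the mean of a random member of $\Ic$, so random coding does not apply to it directly. We get around this by fixing $\ell$ and the number of boxes first, and approximating afterwards.

\begin{lemma}\label{lem:cover}
\begin{enumerate}[(i)]
\item If $f_1,\dots,f_\ell\in\VPcl(\Ic)$, then the function $f_1\otimes\dots\otimes f_\ell\colon x\mapsto\prod_if_i(x_i)$ belongs to $\VPcl(\Ic^\ell)$.
\item If $F\in\VPcl(\Ic^\ell)$ and $M$ is a positive integer with $\int e^{-MF}\dd\pi^\ell<\la$, then $N_\ell(\la)\le M$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $f_i\in\VP(\Ic)$, part (i) follows by expanding the product. The general case follows because $\|\bigotimes f_i-\bigotimes f_i'\|_1\le\sum\|f_i-f_i'\|_1$ for $[0,1]$-valued functions.

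The integral in (ii) is an $L_1$-continuous function of $F\ge0$. We may therefore assume that $F=\sum_kq_k\ind_{B_k}$ is a finite convex combination of indicators of boxes. Draw $M$ boxes independently, choosing $B_k$ with probability $q_k$. The expected measure of the uncovered set is
\[ \int(1-F)^M\dd\pi^\ell\le\int e^{-MF}\dd\pi^\ell<\la, \]
so some outcome covers a set of measure more than $1-\la$.
\end{proof}

We may assume that $t=t_\ell(\la-\eps)$ is finite. Apply the lemma to $F=a\otimes\dots\otimes a=e^{-S_\ell}$ and $M=\lceil\log(1/\eps)e^t\rceil$. Since $e^{-MF}\le\eps$ on $\{S_\ell\le t\}$, we have
\[ \int e^{-MF}\dd\pi^\ell\le\eps+(1-\eps)\P(S_\ell>t)\le\eps+(1-\eps)(\la-\eps)<\la . \]
This completes the proof of Theorem \ref{thm:bounds}. \qed

\section{Proof of the main result}\label{sec:main}

In view of Theorem \ref{thm:bounds}, three things remain to be done.
\begin{itemize}
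\item We construct a balanced function by perturbing $\fpi$.
\item We show that $\fpi$ is never larger on $K$ than on $\VPcl$.
\item We replace a member of $\VPcl$ by a countable convex combination at a small cost.
\end{itemize}

\subsection{A balanced function exists}
\begin{lemma}\label{lem:exist}
Every system has a balanced function.
\end{lemma}
\begin{proof}
Let $\de>0$. The functional $f\mapsto\fpi(f+\de)$ is convex and norm-continuous on $\VPcl$, hence weakly lower semicontinuous. So it attains its minimum at some $a_\de$. For $J\in\Ic$, its derivative at $a_\de$ in the direction $\ind_J-a_\de$ is nonnegative. All integrands are bounded, so we may differentiate under the integral sign and obtain
\[ \int_J\frac{1}{a_\de+\de}\dd\pi\le\int_\Omega\frac{a_\de}{a_\de+\de}\dd\pi\le1 . \]
Thus the set
\[ D_\de=\Big\{f\in\VPcl:\int_J\frac1{f+\de}\dd\pi\le1\text{ for all }J\in\Ic\Big\} \]
is nonempty. It is also convex and norm-closed, hence weakly compact. The sets $D_\de$ shrink as $\de\downarrow0$, so some $a$ belongs to all of them. By monotone convergence, $a$ is balanced.
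\end{proof}

\subsection{Comparing the two problems}
\begin{lemma}\label{lem:compare}
Let $\kappa\ge1$, and let $b\colon\Omega\to(0,1]$ be measurable with $\int_J\frac1b\dd\pi\le\kappa$ for all $J\in\Ic$. Then every $f\in\VPcl$ satisfies
\[ \int_\Omega\frac fb\dd\pi\le\kappa\qquad\text{and}\qquad\fpi(b)\le\fpi(f)+\log\kappa . \]
\end{lemma}
\begin{proof}
The first inequality holds on $\VP$ by linearity. It extends to $\VPcl$ by Fatou's lemma along an a.e.\ convergent sequence. For the second, integrate the pointwise inequality
\[ -\log b\le-\log f+\log\kappa+\frac{f}{\kappa b}-1 . \qedhere \]
\end{proof}

\subsection{Countable convex combinations}
\begin{lemma}\label{lem:countable}
We have $\inf_{\VPcnt}\fpi\le\fpi(f)$ for every $f\in\VPcl$.
\end{lemma}
\begin{proof}
We may assume that $\fpi(f)<\infty$, so that $f>0$ a.e. Fix $0<\eps<1$. Since $f$ is a limit in measure of members of $\VP$, for each $n\ge0$ there is $g_n\in\VP$ such that the set $E_n=\{g_n<(1-\eps)f\}$ has measure at most $\eps^{n+1}$. Let $\tau(x)$ be the least $n$ with $x\notin E_n$. Then $\{\tau>n\}\subseteq E_n$, and so $\int\tau\dd\pi\le\eps/(1-\eps)$. The function
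\[ g=\sum_{n\ge0}(1-\eps)\eps^ng_n\in\VPcnt \]
satisfies $g\ge(1-\eps)^2\eps^\tau f$ a.e. Consequently
\[ \fpi(g)\le\fpi(f)-2\log(1-\eps)+\frac{\eps}{1-\eps}\log\frac1\eps . \]
The last two terms tend to $0$ with $\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Part (i) is Lemma \ref{lem:exist}. Let $a$ be balanced. The law of large numbers for nonnegative variables shows that $S_\ell/\ell\to\fpi(a)$ in probability, also when $\fpi(a)=\infty$. Hence $t_\ell(\la)/\ell\to\fpi(a)$ for every $\la$. By Theorem \ref{thm:bounds}, the entropy exists and equals $\fpi(a)$.

The functions $\max\{a,1/n\}$ belong to $K$, and monotone convergence gives
\begin{equation}\label{eq:trunc}
\fpi\big(\max\{a,1/n\}\big)\to\fpi(a).
\end{equation}
Together with Lemma \ref{lem:compare} for $\kappa=1$, this yields
\[ \fpi(a)\le\sup_K\fpi\le\inf_{\VPcl}\fpi\le\fpi(a). \]
The other equalities in (ii) follow from \eqref{eq:chain} and Lemma \ref{lem:countable}. If the minimum is finite, then the minimizer is unique because $-\log$ is strictly convex. Every balanced function is a minimizer, so the balanced function is unique too.

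If $\chi(\Ic)=\infty$, then each member of $\VP$ vanishes on a set of positive measure, and $\inf_{\VP}\fpi=\infty$. If $\chi(\Ic)=r<\infty$, we argue as in \cite[Lemma 4.1]{hnb}. Averaging over a cover gives $u\in\VP$ with $u\ge1/r$, so the entropy is at most $\log r$. Take $g_n\in\VP$ with $g_n\to a$ in $L_1$. For $0<\eps<1$ the logarithm is Lipschitz on $[\eps/r,1]$, and therefore
\[ \fpi\big((1-\eps)g_n+\eps u\big)\to\fpi\big((1-\eps)a+\eps u\big)\le\fpi(a)-\log(1-\eps). \]
Letting $\eps\to0$ proves (iii). \qed

\section{The order of magnitude of the covering number}\label{sec:order}

Throughout this section $H<\infty$ and $\la$ is fixed. We write $S=S_\ell$ and $t_\ell=t_\ell(\la)$, and define a measure $\nu$ by $\mathrm{d}\nu=\frac1a\dd\pi$. Thus $\pi\le\nu$, $\mathrm{d}\pi^\ell=e^{-S}\dd\nu^\ell$, and $\nu(J)\le1$ for $J\in\Ic$. The plan for the case $0<V<\infty$ is the following.
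\begin{itemize}
\item Local estimates for $S$ place $N_\ell(\la)$ between $e^{t_\ell}/\sqrt\ell$ and $e^{t_\ell}$, up to constants.
\item If $a$ is layered, we can aim each box at a prescribed value of $S$. This saves the factor $\sqrt\ell$.
\item If $a$ is not layered, then on every useful box $S$ is spread over a range of order at least $\sqrt\ell$, and nothing can be saved.
\end{itemize}

\subsection{Local estimates}
We use two classical results. The first is Esseen's concentration inequality \cite{esseen}; see also \cite[Chapter 2]{petrov}. There is an absolute constant $C_0$ with the following property. If $X_1,\dots,X_\ell$ are independent real random variables and $X_i'$ is an independent copy of $X_i$, then for all $u\in\Rb$ and $L>0$,
\begin{equation}\label{eq:esseen}
\P\Big(u\le\sum_iX_i\le u+L\Big)\le C_0\Big(\sum_i\E\min\Big\{1,\frac{(X_i-X_i')^2}{L^2}\Big\}\Big)^{-1/2}.
\end{equation}
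The second is the local limit theorem \cite[Section 3.5]{durrett}. Suppose that $0<V<\infty$. Let $h$ be the maximal span of $Z$ if $Z$ has a lattice distribution, and let $h=1$ otherwise. Then
\begin{equation}\label{eq:llt}
\sqrt{\ell V}\;\P(u_\ell<S\le u_\ell+h)\to h\,\Phi'(z)\quad\text{whenever}\quad\frac{u_\ell-\ell H}{\sqrt{\ell V}}\to z\in\Rb .
\end{equation}

\begin{lemma}\label{lem:local}
Suppose that $0<V<\infty$. There are constants $C,c,d>0$ such that for all large $\ell$:
\begin{enumerate}[(i)]
\item $\P(u\le S\le u+1)\le C/\sqrt\ell$ for every $u\in\Rb$;
\item $\P(S\le t_\ell-d)\le1-\la-c/\sqrt\ell$;
\item $\E\exp\big(-(t_\ell+d-S)_+\big)<\la$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is \eqref{eq:esseen} with $L=1$. By the central limit theorem, $(t_\ell-\ell H)/\sqrt{\ell V}\to z_\la$. Put $c=h\Phi'(z_\la)/(2\sqrt V)$. By \eqref{eq:llt}, for each fixed integer $j$ and all large $\ell$,
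\begin{equation}\label{eq:window}
\P\big(t_\ell+jh<S\le t_\ell+(j+1)h\big)\ge c/\sqrt\ell .
\end{equation}
Choose an integer $k\ge2$ with $kc>2C$, and let $d=kh$. Since $\P(S\le t_\ell-h)<1-\la$, the case $j=-2$ of \eqref{eq:window} gives (ii).

Put $t=t_\ell+d$. Since $\P(S>t_\ell)\le\la$, the cases $j=0,\dots,k-1$ give $\P(S>t)\le\la-kc/\sqrt\ell$. Using (i), we conclude that
\[ \E e^{-(t-S)_+}\le\P(S>t)+\sum_{j\ge0}e^{-j}\,\P(j\le t-S<j+1)\le\la-\frac{kc}{\sqrt\ell}+\frac{2C}{\sqrt\ell}<\la . \qedhere \]
\end{proof}

\subsection{The layered case}
\begin{lemma}\label{lem:layered}
If $0<V<\infty$ and $a$ is layered, then $N_\ell(\la)=O(e^{t_\ell}/\sqrt\ell)$.
\end{lemma}
\begin{proof}
Put $t=t_\ell+d$ and $\Lambda=\E\big[e^S(t-S)_+\big]$. By Lemma \ref{lem:local}(i),
\[ 0<\Lambda\le e^t\sum_{j\ge0}(j+1)e^{-j}\frac{C}{\sqrt\ell}\le\frac{3Ce^t}{\sqrt\ell}. \]
Up to a null set, $\Omega^\ell$ is partitioned into countably many cells $Q=\Omega_{s_1}\times\dots\times\Omega_{s_\ell}$ of positive measure. On each cell $S$ has a constant value $S_Q$. By Lemma \ref{lem:cover}(i),
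\[ f_Q:=f_{s_1}\otimes\dots\otimes f_{s_\ell}=\frac{e^{-S_Q}}{\pi^\ell(Q)}\,\ind_Q\in\VPcl(\Ic^\ell). \]
The weights $w_Q=\pi^\ell(Q)e^{S_Q}(t-S_Q)_+/\Lambda$ are nonnegative and sum to $1$. Hence
\[ F=\sum_Qw_Qf_Q=\frac{(t-S)_+}{\Lambda}\in\VPcl(\Ic^\ell). \]
For $M=\lceil\Lambda\rceil$ we have $MF\ge(t-S)_+$. Lemmas \ref{lem:local}(iii) and \ref{lem:cover}(ii) now give $N_\ell(\la)\le\Lambda+1$ for large $\ell$. Finally, $Z\ge0$ and $V>0$ imply $H>0$. So $e^{t_\ell}/\sqrt\ell\to\infty$, and the term $1$ is negligible.
\end{proof}

\subsection{A test function}
For $0<\eps<1$, call $J\in\Ic$ \emph{$\eps$-concentrated} if
\[ \nu\big(J\cap\{u\le Z\le u+\eps\}\big)\ge1-\eps\quad\text{for some }u\in\Rb . \]
When $a$ is not layered, a single bounded function separates $a$ from all such sets.

\begin{lemma}\label{lem:test}
Suppose that $a$ is not layered. Then there are $\eps\in(0,1)$, a measurable $g\colon\Omega\to[-1,1]$ and a real number $\gamma<\int ga\dd\pi$ such that $\int_Jg\dd\pi\le\gamma$ for every $\eps$-concentrated $J\in\Ic$.
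\end{lemma}
\begin{proof}
Let $\Lc$ be the set of $f\in\VPcl$ that vanish a.e.\ outside a single level set of $a$.

\emph{Step 1: $a$ is not in the $L_1$-closed convex hull of $\Lc$.} Suppose that it is. Every member of $\Lc$ vanishes a.e.\ outside the union of the countably many $\Omega_s$ with $p_s>0$. Since $a>0$, it follows that $\sum_sp_s=1$. From now on $s$ ranges over the values with $p_s>0$. Grouping terms by level set, we can write
\[ a=\lim_{n\to\infty}\sum_sq_{n,s}f_{n,s}\quad\text{in }L_1, \]
where each sum is a finite convex combination and $f_{n,s}\in\VPcl$ vanishes outside $\Omega_s$. Pass to a subsequence along which $q_{n,s}\to q_s$ for every $s$. Then $\sum_sq_s\le1$.

Restricting to $\Omega_s$ gives $q_{n,s}f_{n,s}\to s\ind_{\Omega_s}$. As $f_{n,s}\le1$, we get $q_s\ge s>0$, and hence $(s/q_s)\ind_{\Omega_s}\in\VPcl$. Lemma \ref{lem:compare}, applied to this function with $b=a$ and $\kappa=1$, shows that $p_s\le q_s$. Summing over $s$ forces $q_s=p_s$ for every $s$. So $a$ is layered, contrary to our assumption.

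\emph{Step 2: separation and compactness.} By the Hahn--Banach theorem there are $g$ with $|g|\le1$ and $\gamma<\int ga\dd\pi$ such that
\begin{equation}\label{eq:sep}
\int gf\dd\pi<\gamma\quad\text{for all }f\in\Lc .
\end{equation}
(If $\Lc$ is empty, take $g=0$ and $\gamma=-1$.) Suppose that no $\eps$ works for this pair. Then for each $n\ge2$ there is a $\frac1n$-concentrated $J_n$ with $\int_{J_n}g\dd\pi>\gamma$. Let $[u_n,u_n+\frac1n]$ be the corresponding interval. Since $\pi\le\nu$ and $\nu(J_n)\le1$,
\[ \pi\big(J_n\setminus\{u_n\le Z\le u_n+\tfrac1n\}\big)\le\tfrac1n . \]
Along a subsequence, $\ind_{J_n}$ converges weakly in $L_2(\pi)$ to some $f\in\VPcl$, and $u_n\to u\in[-\infty,\infty]$. For every compact interval $I\subset\Rb$ that does not contain $u$,
\[ \int_{\{Z\in I\}}f\dd\pi=\lim_n\pi\big(J_n\cap\{Z\in I\}\big)=0 . \]
Since $Z$ is finite, $f$ vanishes a.e.\ outside $\{Z=u\}$, and so $f\in\Lc$. But $\int gf\dd\pi\ge\gamma$, which contradicts \eqref{eq:sep}.
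\end{proof}

\subsection{The contribution of one box}
\begin{lemma}\label{lem:box}
Suppose that $a$ is not layered. There are a constant $C_1$ and measurable sets $T_\ell\subseteq\Omega^\ell$ with $\pi^\ell(T_\ell)\ge1-C_1/\ell$ such that for every box $B$ and every real $t$,
\[ \pi^\ell\big(B\cap T_\ell\cap\{S>t\}\big)\le\frac{2C_1e^{-t}}{\sqrt\ell}. \]
\end{lemma}
\begin{proof}
Take $\eps$, $g$ and $\gamma$ from Lemma \ref{lem:test}. Put $Y=ga$, so that $|Y|\le1$. Define $\de>0$ by $\int Y\dd\pi=\gamma+3\de$, and let $\eta=\de/(1+|\gamma|)$. Set
\[ T_\ell=\Big\{x\in\Omega^\ell:\sum_iY(x_i)\ge\ell(\gamma+2\de)\Big\}. \]
Chebyshev's inequality gives $\pi^\ell(T_\ell)\ge1-1/(\de^2\ell)$. It suffices to find $C_1\ge\de^{-2}$ such that
\begin{equation}\label{eq:strip}
\nu^\ell\big(B\cap T_\ell\cap\{u\le S\le u+1\}\big)\le C_1/\sqrt\ell
\end{equation}
for all $\ell$, $B$ and $u$. Indeed, since $\mathrm{d}\pi^\ell=e^{-S}\dd\nu^\ell$, the lemma then follows by summing over $u=t,t+1,\dots$.

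Let $B=J_1\times\dots\times J_\ell$. The image of $\nu|_{J_i}$ under the map $(Z,Y)$ is a measure on $\Rb^2$ of mass $\nu(J_i)\le1$. Complete it to a probability measure by spreading the missing mass uniformly over the segment $[0,2]\times\{0\}$. Let $(Z_i,Y_i)$, $i=1,\dots,\ell$, be independent random vectors with these distributions. The left-hand side of \eqref{eq:strip} is at most
\begin{equation}\label{eq:joint}
\P\Big(u\le\sum_iZ_i\le u+1\ \text{ and }\ \sum_iY_i\ge\ell(\gamma+2\de)\Big).
\end{equation}
Also $|Y_i|\le1$ and $\E Y_i=\int_{J_i}ga\dd\nu=\int_{J_i}g\dd\pi$. Call the index $i$ \emph{spread} if $J_i$ is not $\eps$-concentrated.

Suppose first that at least $\eta\ell$ indices are spread. For such an index, $Z_i$ falls in any given closed interval of length $\eps$ with probability at most $(1-\eps)+\eps/2$. Hence an independent copy $Z_i'$ satisfies $\P(|Z_i-Z_i'|>\eps/2)\ge\eps/2$, and
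\[ \E\min\{1,(Z_i-Z_i')^2\}\ge\eps^3/8 . \]
By \eqref{eq:esseen}, the probability \eqref{eq:joint} is at most $C_0(\eta\ell\eps^3/8)^{-1/2}$.

Now suppose that fewer than $\eta\ell$ indices are spread. We have $\E Y_i\le1\le\gamma+(1+|\gamma|)$ for the spread indices, and $\E Y_i\le\gamma$ for the others. So $\sum_i\E Y_i\le\ell(\gamma+\de)$. By Chebyshev's inequality, \eqref{eq:joint} is at most $1/(\de^2\ell)$.

In both cases \eqref{eq:strip} holds with $C_1=\max\{\de^{-2},\,C_0(\eta\eps^3/8)^{-1/2}\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:order}}
By Theorem \ref{thm:bounds}, $N_\ell(\la)$ is finite for every $\ell$, so it is enough to consider large $\ell$. If $V=0$, then all quantiles of $S$ equal $\ell H$, and (i) follows from the same theorem.

Let $0<V<\infty$. Inequality \eqref{eq:lower} with $t=t_\ell-d$ and Lemma \ref{lem:local}(ii) give
\[ N_\ell(\la)\ge c\,e^{t_\ell-d}/\sqrt\ell . \]
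Together with Lemma \ref{lem:layered}, this settles the layered case.

Suppose that $a$ is not layered. For the upper bound take $F=e^{-S}$ and $M=\lceil e^{t_\ell+d}\rceil$. Then $MF\ge e^{t_\ell+d-S}\ge(t_\ell+d-S)_+$, so $N_\ell(\la)\le M$ by Lemmas \ref{lem:local}(iii) and \ref{lem:cover}(ii). For the lower bound put $t=t_\ell-d$, and consider a union of $N_\ell(\la)$ boxes with measure at least $1-\la$. Each of its points lies in $\{S\le t\}$, or outside $T_\ell$, or in $B\cap T_\ell\cap\{S>t\}$ for one of the boxes $B$. Lemmas \ref{lem:local}(ii) and \ref{lem:box} give
\[ 1-\la\le\Big(1-\la-\frac c{\sqrt\ell}\Big)+\frac{C_1}{\ell}+N_\ell(\la)\,\frac{2C_1e^{-t}}{\sqrt\ell}. \]
Hence $N_\ell(\la)\ge c\,e^{t_\ell-d}/(4C_1)$ for large $\ell$.

The first estimate for $t_\ell$ in (ii) is the central limit theorem. If $Z\in L_3(\pi)$, then the Berry--Esseen theorem \cite[Chapter 5]{petrov} gives
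\[ \P(S\le t)=\Phi\big((t-\ell H)/\sqrt{\ell V}\big)+O(\ell^{-1/2}) \]
uniformly in $t$. Since $\Phi'(z_\la)>0$, it follows that $t_\ell=\ell H+z_\la\sqrt{\ell V}+O(1)$.

Finally let $V=\infty$, and choose $\eps>0$ smaller than each of $\la$, $1-\la'$ and $(\la'-\la)/2$. By Theorem \ref{thm:bounds},
\[ \log N_\ell(\la)-\log N_\ell(\la')\ge t_\ell(\la+\eps)-t_\ell(\la'-\eps)-O(1). \]
The closed interval between these two quantiles contains $S$ with probability at least $\la'-\la-2\eps>0$. On the other hand, let $Z'$ be an independent copy of $Z$ and fix $R>0$. By \eqref{eq:esseen}, an interval of length $R\sqrt\ell$ contains $S$ with probability at most
\[ C_0\big(\E\min\{\ell,(Z-Z')^2/R^2\}\big)^{-1/2}. \]
This tends to $0$, because $\E(Z-Z')^2=\infty$. So the quantiles are eventually more than $R\sqrt\ell$ apart, which proves (iii). \qed

\section{The fractional clique number and sampled graphs}\label{sec:appl}

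\subsection{The largest entropy}
Let $\Ic$ be a system on a probability space $(\Omega,\Ac,\mu)$. Call a finite measure $\rho\ll\mu$ a \emph{fractional clique} if $\rho(J)\le1$ for all $J\in\Ic$. The \emph{fractional clique number} $\omf(\Ic)$ is the supremum of $\rho(\Omega)$ over all fractional cliques; compare \cite{hr} and \cite[Section 5]{hnb}. The next identity was proved in \cite[Theorem 5.5]{hnb} when $\omf(\Ic)$ equals the fractional chromatic number, and the other case was left open there.

\begin{theorem}
For every system, $\sup_{\pi\ll\mu}H(\Ic,\pi)=\log\omf(\Ic)$, where $\pi$ ranges over probability measures.
\end{theorem}
\begin{proof}
Let $\pi\ll\mu$, let $a$ be balanced for $\pi$, and put $b=\max\{a,1/n\}$. Then $\frac1b\dd\pi$ is a fractional clique, so Jensen's inequality gives
\[ \fpi(b)\le\log\int\frac1b\dd\pi\le\log\omf(\Ic). \]
By \eqref{eq:trunc}, $H(\Ic,\pi)\le\log\omf(\Ic)$.

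The reverse inequality is \cite[Proposition 5.4]{hnb}. Briefly, $\mu$ is a fractional clique, so only fractional cliques $\rho$ of mass $m\ge1$ matter. For $\pi=\rho/m$ the constant $1/m$ belongs to $K(\Ic,\pi)$, and hence $H(\Ic,\pi)\ge\log m$.
\end{proof}

\subsection{Sampling}
Now let $\Omega=[0,1]$, let $\pi$ be the Lebesgue measure, and give each finite graph the uniform distribution. We omit the distribution from the notation. A finite graph and its step-function graphon have the same covering numbers, and hence the same entropy.

Let $X_1,X_2,\dots$ be independent uniform points. The random graph $\Gb(n,W)$ has vertices $1,\dots,n$, and its edges $ij$ are present independently with probabilities $W(X_i,X_j)$. Almost surely $\Gb(n,W)\to W$ in the cut distance \cite[Chapter 11]{lovasz}.

\begin{theorem}
If $W_n\to W$ in the cut distance, then $\liminf H(W_n)\ge H(W)$. Moreover, $H(\Gb(n,W))\to H(W)$ almost surely.
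\end{theorem}
\begin{proof}
Measure-preserving bijections do not change the entropy, so we may assume that $\|W_n-W\|_\square\to0$. Let $b\in K(\Ic(W),\pi)$ be bounded away from $0$, and let $\kappa>1$. We claim that for large $n$, every $J\in\Ic(W_n)$ satisfies $\int_J\frac1b\dd\pi\le\kappa$.

Otherwise, along a subsequence, there are $J_n\in\Ic(W_n)$ with $\ind_{J_n}\to f$ weakly and $\int\frac fb\dd\pi\ge\kappa$. As observed by Hladk\'y and Rocha \cite[Section 3]{hr}, the set $\{f>0\}$ is independent in $W$. Indeed, $\ind_{J_n}\otimes\ind_{J_n}\to f\otimes f$ weakly, so
\[ \iint W\cdot(f\otimes f)=\lim_n\iint_{J_n\times J_n}W\le\lim_n\|W-W_n\|_\square=0 . \]
Since $f\le1$, condition \eqref{eq:star} gives $\int\frac fb\dd\pi\le1$. This contradiction proves the claim.

Lemma \ref{lem:compare} and Theorem \ref{thm:main} now give $H(W_n)\ge\fpi(b)-\log\kappa$ for large $n$. The first assertion follows from \eqref{eq:trunc} on letting $\kappa\downarrow1$.

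It remains to bound $H(\Gb(n,W))$ from above. Let $f=\sum_kq_k\ind_{J_k}\in\VPcnt(\Ic(W))$. Almost surely the set $\{i\le n:X_i\in J_k\}$ is independent in $\Gb(n,W)$ for all $k$ and $n$. So the vector $(f(X_i))_{i\le n}$ lies in the vertex-packing polytope of $\Gb(n,W)$, and
\[ H(\Gb(n,W))\le\frac1n\sum_{i=1}^n-\log f(X_i)\to\fpi(f)\quad\text{almost surely.} \]
By Theorem \ref{thm:main}, we can apply this to a sequence of functions $f$ with $\fpi(f)\to H(W)$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A bipartite graphon with $1/a\notin L_2$}
\begin{example}\label{ex:matching}
Take the infinite matching with edges $u_kv_k$, $k\ge1$, and set $\pi(u_k)=4^{-k}$ and $\pi(v_k)=2^{-k}-4^{-k}$. The sets $J_j=\{u_k:k<j\}\cup\{v_k:k\ge j\}$ are independent. The function $a=\sum_{j\ge1}2^{-j}\ind_{J_j}$ has $a(u_k)=2^{-k}$ and $a(v_k)=1-2^{-k}$. Thus $\pi/a$ equals $2^{-k}$ at both ends of the $k$-th edge, and $a$ is balanced. The chromatic number is $2$, so Theorems \ref{thm:A} and \ref{thm:B} both apply. The main theorem of \cite{hnb} does not, since $\int a^{-2}\dd\pi\ge\sum_k1=\infty$.
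\end{example}

\subsection{Both logarithmic terms occur}
\begin{example}
For a finite complete graph the balanced function is $a(x)=\pi(x)$. The function $f_s$ is the average of the indicators of the vertices in $\Omega_s$, so $a$ is layered. When $V>0$, Theorem \ref{thm:B} recovers Strassen's term $-\frac12\log\ell$.
\end{example}

\begin{example}
On $[0,1]$ with the Lebesgue measure, let $W(x,y)=1$ if $|x-y|>\alpha$ and $W(x,y)=0$ otherwise, where $\frac1{n+1}<\alpha<\frac1n$ for an integer $n\ge1$. Put $r=1-n\alpha$, so that $0<r<\frac1{n+1}$. By \cite[Proposition 6.4]{hnb} and its proof, the balanced function equals $\frac1{n+1}$ on $A=\bigcup_{k=0}^n[k\alpha,k\alpha+r]$ and $\frac1n$ elsewhere.

An independent set lies, up to a null set, in an interval of length $\alpha$, and so it meets $A$ in measure at most $r$. Hence $\int_Af\dd\pi\le r$ for all $f\in\VPcl$. For $s=\frac1{n+1}$ we have $\int_Af_s\dd\pi=s>r$, so $a$ is not layered. With $p=(n+1)r$, Theorem \ref{thm:B} gives
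\[ \log N_\ell(\la)=\ell\log n+\Big(\ell p+z_\la\sqrt{\ell p(1-p)}\Big)\log\frac{n+1}{n}+O(1). \]
\end{example}

\subsection{The constant factor is not determined by $a$}
\begin{example}
Consider two systems on $[0,1)$ with the Lebesgue measure. The first consists of the two halves of the interval. It has $a\equiv\frac12$ and $N_\ell(\la)=\lceil(1-\la)2^\ell\rceil$.

The second, taken from \cite[Example 6.11]{hnb}, consists of the sets $J_k$ of numbers whose $k$-th binary digit is $1$. The averages of the $\ind_{J_k}$ converge to $\frac12$ in $L_1$, so again $a\equiv\frac12$. Boxes are increasing events in independent bits. By Harris's inequality \cite{harris}, $M$ boxes leave uncovered a set of measure at least $(1-2^{-\ell})^M$, with equality if all the sides are distinct. So here $N_\ell(\la)\sim\log(1/\la)\,2^\ell$.
\end{example}

Thus the bounded term in Theorem \ref{thm:B} cannot, for general systems, be expressed through $a$, $\la$ and $\ell$ alone. We have not determined it even in the following case.

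\begin{question}
For the $5$-cycle with the uniform distribution, does $(2/5)^\ell N_\ell(\la)$ converge, and if so, to what limit?
\end{question}

\end{document}
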